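\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amstext,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}[lemma]{Corollary}

\title{The Second-Order Term in the Maximum Size of \\ Graphs with Good Edge-Labellings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\maketitle

\begin{abstract}
A labelling of the edges of a graph with real numbers is \emph{good} if no vertex can be reached from another along two different nondecreasing paths.
Mehrabian, Mitsche, and Pra\l{}at showed that the largest number $f(n)$ of edges in an $n$-vertex graph with such a labelling is $n\log_2(n)/2-O(n)$, and asked for the second-order term.
We determine this term.
With $k=\lfloor\log_2 n\rfloor$ and $g(n)=n(k-1)/2+n^2/2^{k+1}$, we prove that $g(n)-8\sqrt n\le f(n)\le g(n)$, and that $f(n)=g(n)$ whenever $g(n)$ is an integer.
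We also show that the order $\sqrt n$ of the error is best possible, and that the error is only $O(\log n)$ when $n$ stays a constant factor away from the powers of two.
\end{abstract}

\section{Introduction}

All graphs in this paper are finite and simple.
An assignment of real labels to the edges of a graph is a \emph{good edge-labelling} if no two different nondecreasing paths have the same first vertex and the same last vertex.
A graph that has such a labelling is called \emph{good}.
The notion comes from work of Bermond, Cosnard, and P\'erennes~\cite{origin} on wavelength assignment.

Write $f(n)$ for the largest number of edges in a good graph with $n$ vertices.
After earlier work of Ara\'ujo, Cohen, Giroire, and Havet~\cite{gn} and of Mehrabian~\cite{abbas}, it was proved by Mehrabian, Mitsche, and Pra\l{}at~\cite{mmp} that
$$
\frac n2\log_2\left(\frac{3n}{4}\right)\le b(n)\le f(n)\le \frac n2\log_2(n)\:,
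$$
where $b(n)$ is the sum of the binary digits of $0,1,\dots,n-1$.
These bounds settle the case where $n$ is a power of two, but in general they leave a gap of order $n$.
The authors of~\cite{mmp} asked for the second-order term of $f(n)$, and in particular whether $f(n)=b(n)$.
Klein~\cite{klein} recently answered the latter question in the negative.
Using a Boolean interval in the Bruhat order of $S_{10}$, he showed that $f(10)=16>15=b(10)$.

Labellings with \emph{exactly} one increasing path for each ordered pair of vertices were studied much earlier by West~\cite{west} and Seress~\cite{seress}, as gossip schemes without duplicate transmissions.
Their aim was to use few edges, although the scheme of West for $n=12$ has $21>b(12)$ of them.
See~\cite{temporal} for a recent account in the language of temporal graphs.

To state our results we fix some notation. Throughout the paper,
$$
n=2^k+r \quad\text{with}\quad 0\le r<2^k\:,
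$$
and $\delta=\min\{r,2^k-r\}$ is the distance from $n$ to the nearest power of two. Define
$$
g(n):=\frac{nk}{2}+\frac{nr}{2^{k+1}}=\frac{n(k-1)}{2}+\frac{n^2}{2^{k+1}}\:.
$$
The main theorem determines the second-order term of $f(n)$.

\begin{theorem}\label{thm:main}
Every positive integer $n$ satisfies
$$
g(n)-8\sqrt n\le f(n)\le g(n)\:.
$$
Moreover, $f(n)=g(n)$ whenever $g(n)$ is an integer. For $n\ge2$ this happens exactly when $2^{\lceil (k+1)/2\rceil}$ divides $n$.
\end{theorem}

Thus, with $\tau=r/2^k$,
$$
f(n)=\frac n2\log_2(n)-\frac{\log_2(1+\tau)-\tau}{2}\:n-O(\sqrt n)\:,
$$
where the coefficient $(\log_2(1+\tau)-\tau)/2$ oscillates between $0$ and $0.0430\ldots$
It also follows that $f(n)>b(n)$ for almost all $n$ (Corollary~\ref{cor:b}).
What is new in Theorem~\ref{thm:main} is the lower bound and the case of equality.
The inequality $f(n)\le g(n)$ appears for even $n$ as an intermediate step in~\cite{mmp}, and the doubling argument given there extends it to odd $n$.

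Theorem~\ref{thm:main} suggests that $f(n)=\lfloor g(n)\rfloor$ for all $n$.
This is false, because a stronger upper bound holds just above the powers of two.

\begin{theorem}\label{thm:near}
If $1\le r\le 2^{(k-1)/2}$, then
\begin{equation}\label{eq:near}
f(n)\le \frac{nk}{2}+\frac{48\,r^3}{2^k}\log_2\left(\frac{2^k}{r^2}\right)\:.
\end{equation}
Consequently:
\begin{enumerate}
\item[(a)] if $n$ is even and $48kr^3<2^k$, then $f(n)=nk/2$;
\item[(b)] $f(n)\le g(n)-\sqrt n/200$ for infinitely many $n$.
\end{enumerate}
\end{theorem}

So the error term in Theorem~\ref{thm:main} is optimal up to a constant factor.
Our last result shows that large errors occur only near the powers of two.

\begin{theorem}\label{thm:far}
If $n$ is not a power of two, then
$$
f(n)\ge g(n)-512\left(\frac n\delta\right)^2(k+1)\:.
$$
\end{theorem}

The integers with $\delta\le\varepsilon n$ have upper density $O(\varepsilon)$.
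Hence, for any function $\omega(n)$ tending to infinity, $0\le g(n)-f(n)\le\omega(n)\log n$ for all $n$ outside a set of density zero.

\section{The Proofs}

Breaking ties between equal labels creates no new nondecreasing path.
We therefore consider only labellings in which adjacent edges have different labels.
An \emph{increasing walk} is a walk, possibly with no edges, along which the labels strictly increase.
As in~\cite{mmp}, we use the following criterion: a labelling is good if and only if, for all vertices $u$ and $v$ (possibly equal), there is at most one increasing walk from $u$ to $v$.
The condition is clearly sufficient.
It is necessary because an increasing walk that is not a path contains an increasing cycle $v_0v_1\dots v_tv_0$, and this gives two nondecreasing paths from $v_0$ to $v_t$.

\subsection{The upper bounds}

Fix a graph with $n$ vertices, $m$ edges, and a good edge-labelling.
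The labels of the edges at a vertex $v$ cut the real line into $\deg(v)+1$ open intervals.
A \emph{slot} is a pair consisting of a vertex and one of its intervals, so there are $2m+n$ slots.
The leftmost slot of each vertex is \emph{initial} and the rightmost one is \emph{final}.
For every edge $uv$, draw an arc from each of the two slots of $u$ and $v$ that end at the label of $uv$ to each of the two slots of $u$ and $v$ that begin there.
In the resulting acyclic digraph, every non-final slot has two out-neighbours and every non-initial slot has two in-neighbours.

A \emph{route} from $u$ to $v$ is a directed path from the initial slot of $u$ to the final slot of $v$.
Recording the edges at which a route changes its vertex gives a bijection between routes and increasing walks.
In particular, at most $n$ routes start at any vertex, and at most $n$ routes end there.

Give a directed path with $d$ arcs the \emph{weight} $2^{-d}$.
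By the degree conditions, the paths from a given slot to the final slots have total weight $1$ (this is Kraft's equality for binary trees).
The same holds for the paths from the initial slots to a given slot.
Hence the routes through any slot have total weight $1$.

For a route $\pi$ with $d(\pi)$ arcs, let $w(\pi)$ be its weight and let $x(\pi)=d(\pi)-k$.
Summing over the initial slots gives $\sum_\pi w(\pi)=n$, and summing over all slots gives $\sum_\pi w(\pi)(d(\pi)+1)=2m+n$. Therefore
\begin{equation}\label{eq:edges}
2m-nk=\sum_\pi w(\pi)\,x(\pi)\:.
\end{equation}
Put $K=2^k$. Every route satisfies $w(\pi)2^{x(\pi)}=1/K$, so for each vertex $u$,
\begin{equation}\label{eq:vertex}
\sum_{\pi\text{ starts at }u} w(\pi)\left(2^{x(\pi)}-1\right)\le \frac nK-1=\frac rK\:.
\end{equation}
The same inequality holds for the routes that end at $u$.

\begin{proof}[Proof of the upper bound of Theorem~\ref{thm:main}]
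We have $x\le 2^x-1$ for every integer $x$. So \eqref{eq:edges} and \eqref{eq:vertex} give $2m-nk\le nr/K$, that is, $m\le g(n)$.
\end{proof}

We turn to~\eqref{eq:near}.
For the rest of this subsection assume that $1\le r\le 2^{(k-1)/2}$, and put $L=\log_2(K/r^2)\ge1$.
We may also assume that $2m\ge nk$, as otherwise there is nothing to prove.

Call a route \emph{positive} or \emph{negative} if $x(\pi)$ is positive or negative, respectively.
Let $P$ be the set of positive routes, and let
$$
N:=\sum_{\pi\text{ negative}}w(\pi)\,|x(\pi)|\:.
$$
For a vertex $u$, let $\alpha(u)$ be the larger of $2r$ and the number of positive routes starting at $u$.
Let $\beta(u)$ be the larger of $2r$ and the number of positive routes ending at $u$.
For a route $\pi$ from $u$ to $v$, write $\alpha_\pi=\alpha(u)$ and $\beta_\pi=\beta(v)$.

\begin{lemma}\label{lem:reduce}
We have $N\le 4r$, $|P|\le 8rK$, and
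$$
m-\frac{nk}{2}\le\frac{r^2}{K}\sum_{\pi\in P}\frac{1}{\alpha_\pi\beta_\pi}\:.
$$
\end{lemma}

\begin{proof}
By \eqref{eq:edges}, \eqref{eq:vertex}, and the assumption $2m\ge nk$,
$$
\sum_\pi w(\pi)\left(2^{x(\pi)}-1-x(\pi)\right)\le \frac{nr}{K}\le 2r\:.
$$
All terms are nonnegative, and $2^x-1-x\ge|x|/2$ for negative integers $x$. Hence $N\le4r$.

Let $N_u$ be the part of $N$ that comes from routes starting at $u$.
In~\eqref{eq:vertex}, a positive route contributes $(1-2^{-x(\pi)})/K\ge 1/(2K)$, and a negative route contributes at least $-w(\pi)|x(\pi)|/2$.
It follows that $\alpha(u)\le 2r+KN_u$.
Summing over $u$ gives $|P|\le 2rn+KN\le 8rK$, and also
$$
\sum_{\pi\in P}\left(1-\frac{2r}{\alpha_\pi}\right)=\sum_u\big(\alpha(u)-2r\big)\le KN\:.
$$
The same holds with $\beta$ in place of $\alpha$.

In~\eqref{eq:edges}, a positive route contributes $x(\pi)2^{-x(\pi)}/K\le 1/(2K)$. Consequently,
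$$
2K(2m-nk)\le |P|-2KN\le\sum_{\pi\in P}\left(\frac{2r}{\alpha_\pi}+\frac{2r}{\beta_\pi}-1\right)\le\sum_{\pi\in P}\frac{4r^2}{\alpha_\pi\beta_\pi}\:,
$$
where the last step uses $s+t-1\le st$ for $s,t\in[0,1]$.
\end{proof}

Inequality~\eqref{eq:near} is immediate from Lemma~\ref{lem:reduce} and the next lemma.

\begin{lemma}\label{lem:cover}
We have $\sum_{\pi\in P}1/(\alpha_\pi\beta_\pi)\le 48rL$.
\end{lemma}

\begin{proof}
The routes with $\alpha_\pi\beta_\pi>K/4$ contribute at most $4|P|/K\le32r$.
We cover the other positive routes by at most $16rL$ families, each of which contributes at most $1$.
This suffices, since $L\ge1$.

For a slot $\sigma$ and an integer $h$, let $A$ be the set of paths from initial slots to $\sigma$ with at least $h$ arcs.
Let $B$ be the set of paths from $\sigma$ to final slots with at least $k+1-h$ arcs.
Let $F(\sigma,h)$ consist of the $|A||B|$ routes obtained by following a path of $A$ and then a path of $B$.
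All of these routes are positive, so each of them has $\alpha_\pi\ge|B|$ and $\beta_\pi\ge|A|$.
Thus $F(\sigma,h)$ contributes at most $1$ to the sum.
Call the pair $(\sigma,h)$ \emph{light} if each of $A$ and $B$ has total weight at most $1/2$.

We claim that for each $h$ there are at most $16r$ light pairs.
If $(\sigma,h)$ is light, then the routes through $\sigma$ with at most $h-1$ arcs before $\sigma$ and at most $k-h$ arcs after $\sigma$ have total weight at least $1/4$.
All of them are negative.
A route with $k-j$ arcs arises in this way for at most $j$ slots $\sigma$, because the number of arcs before $\sigma$ must lie between $h-j$ and $h-1$.
So the number of light pairs with the given $h$ is at most $4N\le16r$, as claimed.

Now let $\pi\in P$ satisfy $\alpha_\pi\beta_\pi\le K/4$.
Choose $h$ with $2^{h-2}<\beta_\pi\le2^{h-1}$, and note that $\alpha_\pi<2^{k-h}$.
Since $\alpha_\pi,\beta_\pi\ge2r$, we get $4r\le 2^h<K/(2r)$.
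This leaves at most $L$ possible values of $h$, all between $0$ and $k$.
Let $\sigma$ be the slot that $\pi$ reaches after $h$ arcs.
Then $\pi\in F(\sigma,h)$.
The weight of $A$ is at most $\beta_\pi2^{-h}\le1/2$, and the weight of $B$ is at most $\alpha_\pi2^{h-k-1}\le1/2$.
So $(\sigma,h)$ is light, and the families of the light pairs with $h$ in the above range form the required cover.
\end{proof}

\begin{proof}[Proof of parts (a) and (b) of Theorem~\ref{thm:near}]
Under the assumptions of~(a) we have $f(n)<nk/2+1$, by~\eqref{eq:near} if $r\ge1$ and by $f(n)\le g(n)$ if $r=0$.
Lemma~\ref{lem:knodel} below gives a good graph with $nk/2$ edges, which proves~(a).

For~(b), let $k\ge12$ be even and let $r=2^{k/2-6}$.
Then~\eqref{eq:near} gives $f(n)\le nk/2+9r/64$, whereas $g(n)\ge nk/2+r/2$.
Hence $g(n)-f(n)\ge r/3\ge\sqrt n/200$.
\end{proof}

\subsection{The lower bounds}

Our constructions are assembled from two classical families of graphs.
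The first is the hypercube on $\{0,1,\dots,2^j-1\}$, in which an edge has label $s$ if its endpoints differ in the $s$-th least significant binary digit.
This labelling is good~\cite{gn}, since an increasing walk must change exactly the digits in which its ends differ, in order.
The second family comes from the gossip scheme of Kn\"odel~\cite{knodel} (see the survey~\cite{survey}). We include the short argument.

\begin{lemma}\label{lem:knodel}
Let $j\ge1$, and let $c\ge2^j$ be even. There is a $j$-regular graph $W_{j,c}$ on $c$ vertices with a good edge-labelling in which each of the labels $1,\dots,j$ appears on a perfect matching.
\end{lemma}

\begin{proof}
Take vertices $u_a$ and $v_a$, with indices modulo $c/2$.
For $1\le s\le j$, join $u_a$ to $v_{a+2^{s-1}-1}$ by an edge with label $s$.
These edges are distinct because $2^{j-1}\le c/2$.

We show by induction on $s$ that the increasing walks with labels at most $s$ that end at a given vertex have distinct first vertices.
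We also show that the indices of these first vertices lie in $\{a,\dots,a+2^{s-1}-1\}$ if the given vertex is $u_a$ or $v_{a+2^{s-1}-1}$.
This is clear for $s=1$.
For $s<j$, an edge with label $s+1$ joins $u_a$ and $v_{a+2^s-1}$.
Their index sets are $\{a,\dots,a+2^{s-1}-1\}$ and $\{a+2^{s-1},\dots,a+2^s-1\}$, which are disjoint because $2^s\le c/2$.
The statement for $s+1$ follows, and the case $s=j$ says that the labelling is good.
\end{proof}

Call a set $Z$ of vertices of a labelled graph \emph{early} if some $z\in Z$ reaches every vertex of $Z$ by an increasing walk inside $Z$ whose labels are smaller than those of all edges leaving $Z$.
Single vertices are early, and so are the two ends of an edge with label $1$ in $W_{j,c}$.
In the hypercube, an interval of $2^s$ integers starting at a multiple of $2^s$ is early, and it spans $s2^{s-1}$ edges.

Suppose that a set of $n$ vertices is partitioned in two ways, into \emph{rows} and into \emph{columns}.
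A \emph{cell} is a nonempty intersection of a row and a column.
Any matrix of nonnegative integers with total $n$ describes such a pair of partitions, the entries being the sizes of the intersections.
The following lemma extends the matching lemma of~\cite{mmp}, in which there are two rows and all cells are single vertices.

\begin{lemma}\label{lem:grid}
Place a graph with a good edge-labelling on each row and on each column, so that every cell is early in the graph on its column.
Delete from the column graphs all edges that lie inside a cell.
Then the union of the row graphs and the remaining column graphs is good.
\end{lemma}

\begin{proof}
No remaining column edge lies inside a row, so the union is edge-disjoint.
Shift the labels so that all row labels are smaller than all column labels.
An increasing walk from $u$ to $v$ then consists of a walk $R$ in the row of $u$, followed by a walk $S$ in the column of $v$.
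They meet at a vertex $z'$ of the cell $Z$ in which this row and this column intersect.

Fix $z\in Z$ as in the definition of an early set.
The first edge of $S$, if there is one, leaves $Z$.
So the walk from $z$ to $z'$ inside $Z$, followed by $S$, is an increasing walk from $z$ to $v$ in the original column graph.
There is only one such walk, and $S$ is the part of it that begins with the first edge leaving $Z$ (or $S$ is trivial, if there is no such edge).
Hence $S$ and $z'$ are determined by $u$ and $v$.
So is $R$, because the labelling of the row is good.
\end{proof}

For Theorem~\ref{thm:main}, cells of size one and two are enough.

\begin{lemma}\label{lem:onetwo}
Let $i,j\ge1$ satisfy $i+j=k+1$.
Suppose that there is a $p\times q$ matrix with entries in $\{1,2\}$ and total $n$, whose row sums are even and at least $2^i$, and whose column sums are even and at least $2^j$. Then
\begin{equation}\label{eq:pq}
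f(n)\ge\frac{n(k-1)}{2}+pq\:.
\end{equation}
\end{lemma}

\begin{proof}
Place $W_{i,c}$ on each row of size $c$.
Place $W_{j,c}$ on each column of size $c$, in such a way that every cell of size two is an edge with label $1$.
This is possible because the edges with label $1$ form a perfect matching.
There are $n-pq$ cells of size two, so Lemma~\ref{lem:grid} gives a good graph with $n(i+j)/2-(n-pq)$ edges.
\end{proof}

Whenever $pq\le s\le2pq$, there is a $p\times q$ matrix with entries in $\{1,2\}$ and total $s$ in which any two row sums, and any two column sums, differ by at most $1$.
We call such a matrix \emph{balanced}.
To find one, minimise the sum of the squares of all row and column sums.
If two row sums differed by at least $2$, then exchanging the entries of these rows in a suitable column would decrease this quantity.
The same argument applies to columns.

\begin{proof}[Proof of the remaining parts of Theorem~\ref{thm:main}]
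We have $f(1)=g(1)=0$, so let $n\ge2$.
Put $i=\lceil(k+1)/2\rceil$ and $j=\lfloor(k+1)/2\rfloor$, and let $X=n/2^i$ and $Y=n/2^j$. Then
$$
g(n)=\frac{n(k-1)}2+XY \qquad\text{and}\qquad XY\le n\le2XY\:.
$$

If $g(n)$ is an integer, then so is $n^2/2^k=2g(n)-n(k-1)$, and thus $n$ is even.
It follows that $2^{k+1}$ divides $n^2$, that is, $2^i$ divides $n$.
Conversely, suppose that $2^i$ divides $n$.
Then $X$ and $Y$ are integers, and a balanced $X\times Y$ matrix with total $n$ has all row sums equal to $2^i$ and all column sums equal to $2^j$.
Lemma~\ref{lem:onetwo} gives $f(n)\ge g(n)$, and so $f(n)=g(n)$.

Next, suppose only that $4$ divides $n$.
Let $p$ and $q$ be the largest even integers with $p\le X$ and $q\le Y$.
We claim that~\eqref{eq:pq} holds.
If $n>2pq$, then $W_{k,n}$ has enough edges.
Otherwise $pq\le n\le2pq$, and there is a balanced $(p/2)\times(q/2)$ matrix $M$ with total $n/4$.
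Its average row sum is $n/(2p)\ge2^{i-1}$, so every row sum is at least $2^{i-1}$.
Similarly, every column sum is at least $2^{j-1}$.
Applying Lemma~\ref{lem:onetwo} to $\left(\begin{smallmatrix}M&M\\M&M\end{smallmatrix}\right)$ proves the claim.
Since $Y\in\{X,2X\}$ and $XY\le n$, we obtain
$$
g(n)-f(n)\le XY-pq\le2(X+Y)\le3\sqrt{2n}\:.
$$

Finally, let $n$ be arbitrary.
The lower bound is trivial for $n\le3$, so assume that $k\ge2$.
Let $n'=4\lfloor n/4\rfloor$, so that $2^k\le n'\le n$ and $f(n)\ge f(n')$. We have
$$
g(n)-g(n')=(n-n')\left(\frac{k-1}{2}+\frac{n+n'}{2^{k+1}}\right)\le\frac{3(k+3)}{2}\le\frac{15}{4}\sqrt n\:.
$$
As $3\sqrt2+15/4<8$, the theorem follows.
\end{proof}

\begin{corollary}\label{cor:b}
We have $f(n)\ge b(n)+\delta/10-8\sqrt n$. In particular, $f(n)>b(n)$ whenever $\delta>80\sqrt n$.
\end{corollary}

\begin{proof}
We may assume that $r\ge1$. Let $\tau=r/2^k$.
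Counting binary digits gives $b(n)=k2^{k-1}+r+b(r)$, and $b(r)\le r\log_2(r)/2$ by~\cite{mmp}.
Using $-\ln\tau\ge1-\tau$, we get
$$
g(n)-b(n)\ge\frac r2\,(\tau-1-\log_2\tau)\ge\frac{r(1-\tau)}5\ge\frac\delta{10}\:.
$$
Now apply Theorem~\ref{thm:main}.
\end{proof}

It remains to prove Theorem~\ref{thm:far}, for which we use rows and columns of many different sizes.
Let $C=\lceil5n/\delta\rceil$. Since $\delta\le n/3$, we have $15\le C\le16n/(3\delta)$, so it is enough to show that
\begin{equation}\label{eq:far}
f(n)\ge g(n)-18C^2(k+1)\:.
\end{equation}
The right-hand side is negative if $n<C$, so assume that $n\ge C$.

Let $\ell\ge0$ be the largest integer with $C(2^{\ell+1}-1)\le n$, and note that $\ell\le k$.
The difference $n-C(2^{\ell+1}-1)$ is less than $2C\cdot2^\ell$.
It is therefore a sum of fewer than $2C$ copies of $2^\ell$ and some distinct smaller powers of two. Hence we can write
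$$
n=\sum_{i=0}^\ell c_i2^i\qquad\text{with integers } C\le c_i\le3C\:.
$$
We consider matrices that have $c_i$ rows and $c_i$ columns of \emph{order} $i$, for each $0\le i\le\ell$.
The rows of order $i$ and the columns of order $j$ meet in the \emph{block} $(i,j)$.
This block and its positions are \emph{high} if $i+j\ge k+1$, and \emph{low} otherwise.
For a position $e$ in a low block $(i,j)$, put $t_e=k-i-j\ge0$.

\begin{lemma}\label{lem:matrix}
There is a matrix $(y_e)$ with the following properties:
\begin{enumerate}
\item[(i)] every row and every column of order $i$ has sum $2^i$;
\item[(ii)] every entry of a high block $(i,j)$ equals $2^{i+j-k-1}$ or $2^{i+j-k}$;
\item[(iii)] every low entry is $0$ or $1$, and $\sum_{e\text{ low}}t_ey_e\le\sum_{e\text{ low}}t_e2^{-t_e}$.
\end{enumerate}
\end{lemma}

We first deduce the theorem from this lemma.

\begin{proof}[Proof of Theorem~\ref{thm:far}]
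Take the rows and columns described by the matrix of Lemma~\ref{lem:matrix}, and place a hypercube on each of them.
In each column, let the cells occupy consecutive intervals in order of decreasing size.
The sizes are powers of two, so each interval starts at a multiple of its length and is early.
Lemma~\ref{lem:grid} gives a good graph with $n$ vertices and, say, $m$ edges.

A cell of size $y$ in block $(i,j)$ contributes $y(i+j-\log_2y)$ to the degree sum $2m$.
In a high block this equals $(k-1)y+2^{i+j-k}$, for both values of $y$ allowed by~(ii).
A low position $e$ contributes
$$
(k-t_e)y_e\ge(k-1)y_e+2^{i+j-k}-\left(2^{-t_e}+t_ey_e\right)\:.
$$
Over all positions, the entries sum to $n$ and the numbers $2^{i+j}$ sum to $n^2$. So by~(iii),
$$
2m\ge(k-1)n+\frac{n^2}{2^k}-\sum_{e\text{ low}}(1+t_e)2^{-t_e}\:.
$$
There are at most $3C(k+1)$ rows, and each has at most $3C$ positions with a given value of $t_e$.
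Since $\sum_{t\ge0}(1+t)2^{-t}=4$, we get $2m\ge2g(n)-36C^2(k+1)$. This proves~\eqref{eq:far}.
\end{proof}

The proof of Lemma~\ref{lem:matrix} uses Baranyai's rounding lemma~\cite{baranyai}: in any real matrix, each entry can be replaced by its floor or its ceiling so that every row sum, every column sum, and the total each change by less than $1$.

\begin{proof}[Proof of Lemma~\ref{lem:matrix}]
Start with the real matrix whose entries in block $(i,j)$ all equal $2^{i+j}/n$. It satisfies~(i).
Define the \emph{scaled value} of an entry $y$ in block $(i,j)$ to be $y/2^{i+j-k-1}$.
Initially all scaled values equal $2^{k+1}/n$, which lies in $[1+\delta/n,\,2-\delta/n]$.

We treat the high blocks one at a time, in order of decreasing $i+j$.
A high block has $i,j\ge1$, because $\ell\le k$.
To treat block $(i,j)$, round its scaled values by Baranyai's lemma.
Let $\varepsilon_\rho$, $\varepsilon'_\gamma$, and $\varepsilon$ be the resulting changes in the sum of the scaled values over its row $\rho$, over its column $\gamma$, and over the whole block.
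Then make three corrections:
\begin{itemize}
\item in block $(i,j-1)$, subtract $2\varepsilon_\rho/c_{j-1}$ from each scaled value in row $\rho$;
\item in block $(i-1,j)$, subtract $2\varepsilon'_\gamma/c_{i-1}$ from each scaled value in column $\gamma$;
\item in block $(i-1,j-1)$, add $4\varepsilon/(c_{i-1}c_{j-1})$ to each scaled value.
\end{itemize}
In units of $2^{i+j-k-1}$, the sum of a row $\rho$ of order $i$ changes by $\varepsilon_\rho-\varepsilon_\rho=0$.
The sum of a row of order $i-1$ changes by $(\varepsilon-\sum_\gamma\varepsilon'_\gamma)/c_{i-1}=0$.
The same holds for columns, so (i) is preserved.

Each block receives at most one correction of each kind, and none after it has been rounded.
The corrections therefore change a scaled value by at most $4/C+4/C^2\le5/C\le\delta/n$ in total.
So all scaled values stay in $[1,2]$, and those in high blocks are rounded to $1$ or $2$. This gives~(ii).

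At this point the high entries are integers, so the low entries have an integer sum in every row and every column.
Moreover, $0\le y_e\le2^{-t_e}\le1$ for every low position $e$.
Consider the nonempty polytope of all ways to fill the low positions with numbers in $[0,1]$ that have these row and column sums.
Its vertices are integral, because the incidence matrix of a bipartite graph is totally unimodular.
Replacing the low entries by a vertex that minimises $\sum_{e\text{ low}}t_ey_e$ gives~(iii) and preserves (i) and~(ii).
\end{proof}

\section{Concluding Remarks}

We have shown that $f(n)=g(n)-O(\sqrt n)$ and that the order of this error term is optimal.
We have also found $f(n)$ exactly when $g(n)$ is an integer, and when $n$ is even and slightly larger than a power of two.
We do not have an exact formula for every $n$, and by Theorem~\ref{thm:near} it cannot be $\lfloor g(n)\rfloor$.
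We do not know whether the logarithm in Theorem~\ref{thm:far} is needed.
Is $g(n)-f(n)$ bounded in terms of $n/\delta$ alone?

Klein~\cite{klein} proved that a Boolean interval in the Bruhat order of $S_n$ has dimension at most $f(n)$, so Theorem~\ref{thm:near} also bounds the dimensions of such intervals.
It is natural to ask whether the graphs constructed here arise from Boolean intervals, since this would determine the second-order term in that problem too.

\end{document}
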